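# A Short Proof of the Mixed Segre Number Criterion for Integral Closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassler's criterion says that two ideals on an equidimensional analytic germ have the same integral closure exactly when certain of their mixed Segre numbers agree. We derive it from one strict inequality, which holds in the codimension of the set where the closures differ. The inequality follows from two sign rules for intersection numbers on a resolution. The proof uses no induction on the codimension, no specialization theorem and no reduction to surfaces. It also gives the extension of Rees' theorem to Segre numbers.

## 0. Introduction

Rees proved that multiplicity decides whether two nested ideals of finite colength have the same integral closure. Teissier [T2], [T3] removed the nesting hypothesis by means of mixed multiplicities. For ideals of arbitrary colength, Gaffney and Gassler [GG] replaced multiplicity by the Segre numbers $e_k$. Gassler then defined mixed Segre numbers $e_k^{i,j}$ and gave the corresponding extension of Teissier's criterion [Ga, Corollary (4.4)]. That result is the subject of this paper, and it appears below as Corollary (3.3).

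The argument in [Ga] treats normal surfaces first, and then arbitrary surfaces. It continues by induction on the codimension, splitting each Segre cycle into a fixed and a moving part. The fixed part is reduced to surfaces with the help of Teissier's results. The moving part is handled with the specialization theory of [GG], in a lemma that fails as stated; see the example in Section 3. We know of no other proof of the criterion. The later work of Polini, Trung, Ulrich and Validashti [PTUV] and of Cid-Ruiz and Cutkosky [CC] concerns nested ideals and ordinary Segre numbers.

We show instead that, if the integral closures of $I_1$ and $I_2$ differ along a set of codimension $k\ge2$, then
$$e_k(I_1)+e_k(I_2)>e_k^{k-1,1}(I_1,I_2)+e_k^{1,k-1}(I_1,I_2).$$
A similar inequality holds for $k=1$. This proves the criterion, and shows that one condition in each codimension is enough. We use resolution of singularities in arbitrary dimension, the growth condition for integral dependence, and elementary facts on normal spaces and on intersections with divisors. The theorems of Rees and Teissier are not assumed.

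Several of the ideas are borrowed. The formula expressing ordinary Segre numbers as intersection numbers is from [GG, (3.2)]; see also [CC, Theorem A]. The estimate in Lemma (3.1)(3) is the classical proof of the negativity of an exceptional intersection matrix [Mu], on which the arguments of Teissier and Gassler also rest. The factorization used in (3.2) is the one in Calabi's uniqueness argument; compare [YZ]. Finally, [CC, Theorem B] also uses the dimension of a bad locus to single out a Segre number that must change, there under specialization.

Section 1 recalls the definitions and fixes a resolution. Section 2 proves the sign rules and expresses the Segre numbers on the resolution. Section 3 contains the inequality, the criterion and the extension of Rees' theorem.

## 1. Mixed Segre Numbers

**(1.1) Setup.** Let $(X,0)\subseteq(\mathbb C^N,0)$ be an analytic germ of pure dimension $n\geq1$, not necessarily reduced, with maximal ideal $m$. Let $I_1,I_2\subseteq\mathcal O_{X,0}$ be ideals with nowhere dense zero sets, and put $J=I_1+I_2$. Fix generators of $I_1$ and $I_2$, and use their union to generate $J$. A *generic element* of one of these ideals is a generic linear combination of its generators.

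Let $\Sigma$ be the germ of the set of points $x$ at which $I_1\mathcal O_{X,x}$ and $I_2\mathcal O_{X,x}$ have different integral closures. We shall see in (1.3) that it is analytic and nowhere dense. Note that
$$V(I_1I_2)\subseteq V(J)\cup\Sigma. \tag{1.1.1}$$

**(1.2)** (*The numbers*). Given an ideal $K$ and elements $h_1,\dots,h_k$ of $K$, define effective cycles by
$$P_0=[X],\qquad \operatorname{div}(h_l)\cdot P_{l-1}=P_l+\Lambda_l,$$
where $\Lambda_l$ collects the components contained in $V(K)$. This makes sense as long as $h_l$ vanishes on no component of $P_{l-1}$.

For generic elements $h_l$ of $K$, the multiplicity $\operatorname{mult}_0\Lambda_k$ is the *Segre number* $e_k(K)$.

Now let $i,j\geq1$. Choose generic elements $f_1,\dots,f_i$ of $I_1$ and $g_1,\dots,g_j$ of $I_2$. Take $K=J$, and let the $h_l$ be generic linear combinations of these $i+j$ functions. Then $\operatorname{mult}_0\Lambda_k$ is the *mixed Segre number* $e_k^{i,j}=e_k^{i,j}(I_1,I_2)$ of [Ga, (2.4)]. In particular, $e_1^{1,1}=e_1(J)$. By convention, $e_k^{k,0}=e_k(I_1)$ and $e_k^{0,k}=e_k(I_2)$.

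Replacing $X$ by $X\times\mathbb C$, and the ideals by their pullbacks, multiplies $\Sigma$ and all these cycles by $\mathbb C$. The numbers with $k\le n$ and the codimension of $\Sigma$ do not change. So, *when studying a given codimension $k$, we may assume $k<n$.*

**(1.3)** (*A resolution*). By resolution of singularities [Hi], applied to the blowup of $mI_1I_2J$, there is a proper bimeromorphic map $\pi$ from a manifold $Y$ onto $X_{\rm red}$ such that
$$m\mathcal O_Y=\mathcal O(-E),\qquad J\mathcal O_Y=\mathcal O(-D),\qquad I_\nu\mathcal O_Y=\mathcal O(-D_\nu)\quad(\nu=1,2)$$
for effective divisors $E,D,D_1,D_2$. We regard $Y$ as a germ along the compact set $\pi^{-1}(0)$. Each component of $Y$ is counted with the multiplicity of the corresponding component of $X$, so that $\pi_*[Y]=[X]$. All intersection products are taken with these positive weights.

Since $J=I_1+I_2$, we have
$$D_\nu=D+A_\nu,\qquad\text{with $A_1$ and $A_2$ effective and disjoint.}$$

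A function is integral over an ideal at $x$ if and only if, near $x$, its modulus is bounded by a constant times the largest modulus of the generators [LeT]. Since $\pi$ is proper and surjective, the closures of $I_1$ and $I_2$ agree at $x$ exactly when $D_1=D_2$ near $\pi^{-1}(x)$. Therefore
$$\Sigma=\pi(A_1)\cup\pi(A_2). \tag{1.3.1}$$
In particular, $\bar I_1=\bar I_2$ if and only if the germ $\Sigma$ is empty.

Put $L=-D$ and $L_\nu=-D_\nu=L-A_\nu$. The generators of $J$ and $I_\nu$ define linear systems without base points in these classes. For instance, a generic element of $I_1$ has divisor $D_1+F$ on $Y$, and we call $F$ a *generic member* of $L_1$. Independent generic members intersect one another, and any finitely many subvarieties given in advance, properly.

## 2. Intersection Numbers on the Resolution

In this section we fix $k$ with $1\le k<n$, and put $d=n-k$.

**(2.1)** (*Multiplicities*). Call an irreducible subvariety of $Y$ *vertical* if it lies in $\pi^{-1}(0)$, and *horizontal* otherwise. Every divisor splits accordingly as $Z=Z^v+Z^h$.

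Since $E$ is compact, each $d$-cycle $T$ on $Y$ has an intersection number
$$\mu(T)=\int(-E)^{d-1}\cdot E\cdot T.$$
Let $\rho:Y\to\operatorname{Bl}_0\mathbb C^N$ be the map induced by $\pi$. Then $E$ is the pullback of the exceptional divisor $\mathbb P^{N-1}$. For irreducible $T$, the projection formula gives
$$\mu(T)=\begin{cases}\operatorname{mult}_0\pi_*T&\text{if $T$ is horizontal,}\\ -\deg\rho_*T&\text{if $T$ is vertical,}\end{cases}\tag{2.1.1}$$
where the degree is taken in $\mathbb P^{N-1}$. Indeed, in the first case $\rho_*T$ is the strict transform of $\pi_*T$, and multiplicity is the degree of the projectivized tangent cone [Fu, §4.3]. In the second case, $-E$ restricts on $T$ to the pullback of the hyperplane class.

For divisors $Z_1,\dots,Z_k$ on $Y$, put
$$\langle Z_1\cdots Z_k\rangle=\int(-E)^{d-1}\cdot Z_1\cdots Z_k\cdot E.$$
This bracket is symmetric and multilinear, and depends only on the line bundles $\mathcal O(Z_a)$. If the $Z_a$ intersect properly in a cycle $T$, it equals $\mu(T)$. As $A_1$ and $A_2$ are disjoint, we have, inside any bracket,
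$$A_1^hL_2=A_1^hL,\qquad A_2^hL_1=A_2^hL. \tag{2.1.2}$$

Let $Z$ be an effective divisor, and let each of $Q_1,\dots,Q_{k-1}$ be a generic member of $L$, $L_1$ or $L_2$. Then
$$\langle Z^hQ_1\cdots Q_{k-1}\rangle=\operatorname{mult}_0\pi_*(Z\cdot Q_1\cdots Q_{k-1})\geq0. \tag{2.1.3}$$
In fact, $Z^v$ contributes nothing to the push-forward, because $d\ge1$. Moreover, the $Q_a$ cut $Z^h\cap E$ down to dimension at most $d-1$. So every component of $Z^h\cdot Q_1\cdots Q_{k-1}$ is horizontal, and (2.1.1) applies.

For $k\geq 2$, the letter $\omega$ will denote any monomial of degree $k-2$ in $L,L_1,L_2$.

**(2.2) Lemma.** *Let $Z=Z^h$ and $Z'$ be effective divisors without common components.*

1. *If $Z'$ is vertical, then $\langle ZZ'\omega\rangle\le0$.*
2. *If $\dim\pi(Z)\le d$, then $\langle ZZ'\omega\rangle\ge0$.*

**Proof.** Represent the factors of $\omega$ by generic members. The bracket becomes $\mu(T)$ for an effective $d$-cycle $T$ supported in $Z\cap Z'$. In case (1), all components of $T$ are vertical, so $\mu(T)\le 0$ by (2.1.1).

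In case (2), $\rho(Z)$ is the strict transform of $\pi(Z)$, so it meets $\mathbb P^{N-1}$ in dimension less than $d$. Hence $\rho_*$ kills the vertical components of $T$. The horizontal ones contribute nonnegatively. ∎

**(2.3) Proposition.** *We have*
$$e_k(I_\nu)=\langle D_\nu^hL_\nu^{k-1}\rangle,\qquad e_k(J)=\langle D^hL^{k-1}\rangle. \tag{2.3.1}$$
*If $\dim\Sigma\le d$, and $i+j=k$ with $i,j\ge1$, then*
$$e_k^{i,j}\le\big\langle(D+A_1+A_2)^h\,L\,L_1^{i-1}L_2^{j-1}\big\rangle, \tag{2.3.2}$$
*with equality if $\Sigma$ is empty.*

**Proof.** Let $f_a$ and $g_b$ be generic elements of $I_1$ and $I_2$, with divisors $D_1+F_a$ and $D_2+G_b$ on $Y$. No component of $F_1\cdots F_l$ lies in $D_1$. By the projection formula, the cycles of (1.2) for $I_1$ are therefore
$$P_l=\pi_*(F_1\cdots F_l),\qquad\Lambda_l=\pi_*(D_1\cdot F_1\cdots F_{l-1}).$$
The same applies to $I_2$ and $J$. So (2.3.1) follows from (2.1.3).

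Now consider the cycles that define $e_k^{i,j}$. The common zeros of $f_1,\dots,f_i,g_1,\dots,g_j$ outside $V(I_1I_2)$ have dimension at most $d$. By (1.1.1), so do their common zeros outside $V(J)$. Hence the generic combinations $h_1,\dots,h_k$ cut properly at each step of (1.2).

The cycle $P_{k-1}$ has dimension $d+1$. So, again by (1.1.1), none of its components lies in $V(I_1I_2)$. Outside this set it is the intersection cycle of $h_1,\dots,h_{k-1}$. Its coefficients are Samuel multiplicities of the ideal $(h_1,\dots,h_{k-1})$, so it depends only on the span of these functions.

This span consists of the combinations $\sum\alpha_af_a+\sum\beta_bg_b$ whose coefficients satisfy one generic linear equation. After rescaling the $f_a$ and $g_b$, the equation is $\sum\alpha_a=\sum\beta_b$. Replace $f_a$ by $f_a-f_i$ for $a<i$, and $g_b$ by $g_b-g_j$ for $b<j$. These invertible substitutions keep the elements generic, and the span is now generated by
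$$f_1,\dots,f_{i-1},\quad g_1,\dots,g_{j-1},\quad f_i+g_j.$$
Modulo the span, $h_k$ is a nonzero constant multiple of $f_i$.

Write $D+H$ for the divisor of $f_i+g_j$, so that $H$ is a generic member of $L$. Put $S=F_1\cdots F_{i-1}\cdot G_1\cdots G_{j-1}$. Then $P_{k-1}=\pi_*(H\cdot S)$, since the two sides agree outside $V(I_1I_2)$ and have no components inside it.

As sections of $\mathcal O(L)$, the functions $f_i$, $g_j$ and $f_i+g_j$ have the divisors $A_1+F_i$, $A_2+G_j$ and $H$. Any two of these sections generate the same ideal. Since $A_1\cap A_2=\emptyset$, this gives
$$(A_1+F_i)\cdot H=(A_1+F_i)\cdot(A_2+G_j)=A_1\cdot G_j+A_2\cdot F_i+F_i\cdot G_j.$$
The divisor of the function $f_i$ is $D+A_1+F_i$. Consequently,
$$\operatorname{div}(h_k)\cdot P_{k-1}=\pi_*\big((D\cdot H+A_1\cdot G_j+A_2\cdot F_i)\cdot S\big)+\pi_*(F_i\cdot G_j\cdot S).$$
The second summand has no component in $V(J)$. So $\Lambda_k$ is at most the first summand, and equals it when $A_1=A_2=0$. Taking multiplicities by (2.1.3) and using (2.1.2), we obtain (2.3.2) and its case of equality. ∎

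## 3. The Criterion

**(3.1) Lemma.** *Keep the notation of Section 2, and assume $\dim\Sigma\le d$. There is a number $c>0$ such that the following hold for $\nu=1,2$, with $k\geq2$ in (2) and (3).*

1. *If $\dim\pi(A_\nu)=d$, then $\langle A_\nu^hL_\nu^{k-1}\rangle>0$.*
2. $-\langle D_\nu^hA_\nu\,\omega\rangle\ \ge\ \langle A_\nu^hL_\nu\,\omega\rangle$.
3. $-\langle A_\nu^hA_\nu\,\omega\rangle\ \ge\ c\,\langle A_\nu^hL_\nu\,\omega\rangle$.

**Proof.** By symmetry we may take $\nu=1$. Write $A=A_1$.

(1) Let $B$ be the normalized blowup of $X_{\rm red}$ along $I_1$. It is finite over $X\times\mathbb P^r$, where $r+1$ is the number of generators of $I_1$. The map $\pi$ factors through a proper surjection $\sigma:Y\to B$. The generic members $F_a$ of $L_1$ are preimages of hyperplanes in $\mathbb P^r$.

Locally on $B$, the ideal $I_1$ has a single generator $f$. There $\sigma(A)$ is the union of the polar sets of the quotients $g/f$, where $g$ runs through the generators of $I_2$. As $B$ is normal, $\sigma(A)$ has pure dimension $n-1$.

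Let $W$ be a $d$-dimensional component of $\pi(A)$. Some component of $\sigma(A)$ maps onto $W$. Its fibres over $W$ are compact, finite over $\mathbb P^r$, and of dimension at least $n-1-d=k-1$. So each fibre meets the intersection of any $k-1$ hyperplanes. Thus $W$ occurs in $\pi_*(A\cdot F_1\cdots F_{k-1})$, and (2.1.3) gives the claim.

(2) Since $L_1=-D_1$, the left side minus the right side is
$$\langle A^hD_1\,\omega\rangle-\langle D_1^hA\,\omega\rangle=\langle A^hD_1^v\,\omega\rangle-\langle D_1^hA^v\omega\rangle.$$
This is nonnegative by the two parts of Lemma (2.2).

(3) We may assume $A^h\ne0$. Let $Z_1,\dots,Z_t$ be the components of $A^h$, each taken with the coefficient it has in $D_1$. Then $A^h=\sum x_aZ_a$ with all $x_a>0$. Put $q_{ab}=\langle Z_aZ_b\,\omega\rangle$.

Lemma (2.2)(2) gives $q_{ab}\geq0$ for $a\ne b$. Applied to $Z_a$ and $D_1-\sum_bZ_b$, it also gives
$$\sum_bq_{ab}\le\langle Z_aD_1\,\omega\rangle=-\langle Z_aL_1\,\omega\rangle.$$
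Finally, $\langle A^hA^v\omega\rangle\le0$ by Lemma (2.2)(1). Hence
$$\langle A^hA\,\omega\rangle\le\sum_{a,b}x_ax_b\,q_{ab}\le\sum_{a,b}\frac{x_a^2+x_b^2}{2}\,q_{ab}=\sum_ax_a^2\sum_bq_{ab}\le-\sum_ax_a^2\,\langle Z_aL_1\,\omega\rangle.$$
The last brackets are nonnegative by (2.1.3), so any positive $c\le\min x_a$ will do. ∎

**(3.2) Proposition.** *In the Setup (1.1), suppose $\bar I_1\ne\bar I_2$, and let $k$ be the codimension of $\Sigma$, so that $1\le k\le n$. Then*
$$\begin{aligned}e_1(I_1)+e_1(I_2)&>2e_1^{1,1}&&\text{if }k=1,\\ e_k(I_1)+e_k(I_2)&>e_k^{k-1,1}+e_k^{1,k-1}&&\text{if }k\ge2.\end{aligned}$$

**Proof.** By (1.2), we may assume $k<n$. Let $\Delta$ be the left side minus the right side. By (1.3.1), (2.1.3) and Lemma (3.1)(1),
$$\delta:=\langle A_1^hL_1^{k-1}\rangle+\langle A_2^hL_2^{k-1}\rangle>0.$$
If $k=1$, then $\Delta=\delta$ by (2.3.1), because $e_1^{1,1}=e_1(J)$.

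Let $k\geq2$. By (2.3.2) and (2.1.2),
$$e_k^{k-1,1}\le\langle D_1^hL\,L_1^{k-2}\rangle+\langle A_2^hL^{k-1}\rangle.$$
Subtract this from $e_k(I_1)=\langle D_1^hL_1^{k-1}\rangle$. Using $L_1-L=-A_1$ and Lemma (3.1)(2), we get
$$e_k(I_1)-e_k^{k-1,1}\ \ge\ -\langle D_1^hA_1L_1^{k-2}\rangle-\langle A_2^hL^{k-1}\rangle\ \ge\ \langle A_1^hL_1^{k-1}\rangle-\langle A_2^hL^{k-1}\rangle.$$
Add the same inequality with the two ideals exchanged, and factor the differences of powers:
$$\Delta\ \ge\ \sum_{\nu=1}^2\big\langle A_\nu^h(L_\nu^{k-1}-L^{k-1})\big\rangle\ =\ \sum_{\nu=1}^2\sum_{s=0}^{k-2}\Big(-\big\langle A_\nu^hA_\nu\,L^sL_\nu^{k-2-s}\big\rangle\Big).$$
By Lemma (3.1)(3) and (2.1.3), every term on the right is nonnegative, and the two terms with $s=0$ add up to at least $c\,\delta$. So $\Delta>0$. ∎

The equivalence of (1) and (2) below is Gassler's criterion.

**(3.3) Corollary.** *In the Setup (1.1), the following are equivalent.*

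1. *The ideals $I_1$ and $I_2$ have the same integral closure.*
2. *We have $e_1(I_1)=e_1^{1,1}=e_1(I_2)$ and, for $k=2,\dots,n$,*
$$e_k(I_1)=e_k^{k-1,1}=e_k^{k-2,2},\qquad e_k^{2,k-2}=e_k^{1,k-1}=e_k(I_2).$$
3. *We have $e_1(I_1)+e_1(I_2)\le2e_1^{1,1}$ and, for $k=2,\dots,n$,*
$$e_k(I_1)+e_k(I_2)\le e_k^{k-1,1}+e_k^{1,k-1}.$$

**Proof.** Assume (1), and fix $k$. By (1.2), we may suppose $k<n$. We have $A_1=A_2=0$, so by Proposition (2.3) all the numbers of codimension $k$ in (2) equal $\langle D^hL^{k-1}\rangle$. Thus (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Proposition (3.2). ∎

*Example.* Take $I_1=(z)$ and $I_2=(xz,yz,z^2)$ on $(\mathbb C^3,0)$, a pair considered in [Ga, §4]. Here $\Sigma=\{0\}$. We have $e_3(I_2)=2$ and $e_3(I_1)=e_3^{2,1}=e_3^{1,2}=0$, in agreement with Proposition (3.2).

In codimension two, the Segre cycle of $I_1$ is zero, while that of $I_2$ is a line in $V(z)$ that moves with the generic choices. So the moving parts of $e_2(I_1)$ and $e_2(I_2)$ differ, although [Ga, Lemma (4.2)] with $k=2$ asserts that they agree. In our proof, the inequality (3.1)(2) takes the place of that equality.

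The same lemma gives the extension of Rees' theorem found in [GG, (4.9)] and, in algebraic form, in [PTUV].

**(3.4) Theorem.** *In the Setup (1.1), let $I_1\subseteq I_2$. Then $\bar I_1=\bar I_2$ if and only if $e_k(I_1)=e_k(I_2)$ for $k=1,\dots,n$.*

**Proof.** Necessity is part of Corollary (3.3). Suppose $\Sigma$ is nonempty, of codimension $k$. We may assume $k<n$. Here $I_2=J$ and $\Sigma=\pi(A_1)$. Use (2.3.1), factor $L_1^{k-1}-L^{k-1}$ as before, and apply Lemma (3.1)(2):
$$e_k(I_1)-e_k(I_2)=\big\langle D_1^h(L_1^{k-1}-L^{k-1})\big\rangle+\langle A_1^hL^{k-1}\rangle\ \ge\ \sum_{s=0}^{k-1}\langle A_1^hL^sL_1^{k-1-s}\rangle.$$
All terms are nonnegative by (2.1.3), and the first is positive by Lemma (3.1)(1). ∎
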